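\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}

\newcommand\op{\textsc}
\newcommand\Net{\mathcal{N}}
\let\epsilon=\varepsilon
\def\defn#1{\textbf{\textit{\boldmath #1}}}

\title{Lower Bounds on Dynamic Matching and Flow\\ in Unweighted Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove polynomial fine-grained lower bounds on maintaining a maximum matching or a maximum flow in an unweighted planar graph. Assume any one of three conjectures, about FormulaSAT, Orthogonal Vectors, or Online Matrix--Vector Multiplication. Then deciding whether a dynamic planar graph of size $n$ has a perfect matching requires $n^{1/6-o(1)}$ amortized time per operation. This holds for bipartite graphs of maximum degree~$3$, with a fixed embedding and arbitrary polynomial preprocessing. Maintaining the size of a maximum matching under only insertions, or only deletions, requires $n^{7/6-o(1)}$ total time. For unit-capacity planar maximum flow, directed or undirected, the bound is $n^{1/5-o(1)}$ per operation. Earlier polynomial lower bounds for dynamic planar matching needed edge weights, and the unweighted case was left open by Abboud and Dahlgaard in 2016.
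\end{abstract}

\section{Introduction}

Many popular puzzles are about pairing things up on a flat surface. The mutilated chessboard asks us to cover the remaining squares of a board with dominoes. The three utilities puzzle, \emph{Numberlink}, and \emph{Flow Free} ask us to join terminals by paths that do not cross. In each of them, a small edit to the board can force changes to the solution arbitrarily far away.

How much work does it take to find out whether a solution survives an edit? The cleanest version of this question is about data structures: maintain whether a planar graph has a perfect matching while edges are inserted and deleted. In general graphs this requires polynomial time per operation, under standard conjectures \cite{AV14,HKNS15}. But those reductions are full of crossings, and no gadget can remove a crossing while preserving perfect matchings \cite{GKMST12}. Planarity also helps with related tasks. For example, a $(1+\epsilon)$-approximate maximum matching of a planar graph can be maintained in constant time for fixed $\epsilon$ \cite{PS16}.

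Abboud and Dahlgaard \cite{AD16} proved the first polynomial lower bounds for dynamic planar problems. They pointed out that no such bound was known for maximum matching, and proved one for maximum \emph{weight} matching. This left open whether the unweighted problem can be solved in $n^{o(1)}$ time per operation.

\subsection{Our Results}

We show that it cannot, under any one of the following assumptions, which are stated precisely in Section~\ref{sec:assumptions}:
\begin{enumerate}
\item FormulaSAT on $N$ variables and size $2^{o(N)}$ has no $2^{(1-\eta)N}$-time algorithm.
\item Orthogonal Vectors on $m$ vectors of dimension $D$ has no $m^{2-\eta}D^{O(1)}$-time algorithm.
\item Online Boolean matrix--vector multiplication (OMv) has no $O(m^{3-\eta})$-time algorithm.
\end{enumerate}
One construction gives bounds for three problems, each with its own constant $\kappa$.

\begin{center}
\begin{tabular}{lccc}
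\hline
Problem in planar graphs of size $n$ & $\kappa$ & update & query\\
\hline
Perfect Matching (bipartite, maximum degree 3) & 6 & $n^{1/6}$ & $n^{1/2}$\\
Unit Flow (directed or undirected) & 5 & $n^{1/5}$ & $n^{3/5}$\\
Integer Flow (capacities change by $\pm1$) & 4 & $n^{1/4}$ & $n^{3/4}$\\
\hline
\end{tabular}
\end{center}

\begin{theorem}\label{thm:main}
Assume any one of Conjectures~\ref{conj:sat}--\ref{conj:omv}, and let $\epsilon>0$. None of the three problems has a data structure with polynomial preprocessing time, amortized update time $O(n^{1/\kappa-\epsilon})$, and amortized query time $O(n^{3/\kappa-\epsilon})$.
\end{theorem}

Matching remains hard when all updates have the same type.

\begin{theorem}\label{thm:partial}
Assume any one of Conjectures~\ref{conj:sat}--\ref{conj:omv}, and let $\epsilon>0$. No data structure with polynomial preprocessing time maintains the size of a maximum matching of a planar bipartite graph of maximum degree~$3$, under only edge insertions or under only edge deletions, in total time $O(n^{7/6-\epsilon})$.
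\end{theorem}

In contrast, a single maximum matching of such a graph can be found in $O(n\log^3 n)$ time \cite{BKMNW11}. Both theorems cover randomized data structures with an oblivious adversary. They rule out subpolynomial time per operation, but we do not claim that the exponents are tight.

\subsection{Related Work}

The closest result is that of Abboud and Dahlgaard \cite{AD16}. Under the APSP conjecture or OMv, they prove $n^{1/2-o(1)}$ lower bounds for shortest paths and maximum weight matching in weighted planar graphs. Under OMv, they also prove an $n^{1/3-o(1)}$ bound for distances in unweighted planar graphs. Their reductions select one row of a matrix by moving the endpoints of a path or by changing a large weight, so a single operation changes the answer by a lot. In our problems an update changes the optimum by at most~$1$. Planar duality does not remove this obstacle, because deleting an edge from a shortest-path instance corresponds to \emph{contracting} an edge of the flow network.

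Henzinger, Paz, and Sricharan \cite{HPS22} prove lower bounds for unweighted matching in restricted families, including graphs of constant degree, but not in planar graphs. Henzinger, Paz, and Schmid \cite{HPS21} study small weight changes in general graphs.

On the algorithmic side, one augmenting-path search handles an update to a planar matching or flow in $O(n)$ time. Italiano et al.~\cite{INSW11} maintain maximum flow values in undirected plane graphs in $\tilde O(n^{2/3})$ time per operation. Karczmarz and W{\l}odarczyk \cite{KW26} recently made progress on dynamic planar reachability, to which our lower bounds do not apply.

The choice of assumptions matters more than it used to. The 3SUM and APSP conjectures have been refuted \cite{AW26}, and refutations of ETH and SETH have been announced \cite{OpenAI26,Claude26}. We use none of these four hypotheses, and we know of no refutation of any of our three.

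\subsection{Techniques}

We borrow the picture of a timeline that Chung, Demaine, Hendrickson, and Lynch \cite{CDHL22} use for partially retroactive data structures. They set up a long timeline once, and then make small changes at its beginning, each of which affects every later operation. Like ours, their data structures can only be asked about the final outcome. They overcome this with two techniques, and our construction has a loose analog of each.
\begin{enumerate}
\item \emph{Lazy queries.} They turn queries into updates whose results are read at the end. We build each of our tests into the graph, as a gap in an $s$--$t$ path that can be bypassed exactly when the test accepts. One flow query then reads the conjunction of about $S^3$ tests, where $S$ is a size parameter.
\item \emph{Batching.} They merge many simple operations into one. We replace all of the current tests by new ones in a single batch of about $S^2$ updates. Our timeline runs from left to right, and long paths called wires run along it. Plugging a wire into $s$ and $t$ takes two updates, but reverses it in the residual graph along its whole length.
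\end{enumerate}
Without the first technique each test would need its own query, and without the second it would need its own update. Together they give about $S$ tests per operation.

The new difficulty is that wires cross, and flow can switch wires at a crossing. Our solution is to plug in the wires in order of slope. In the residual graph, the wires steeper than the current ones then point right, and the shallower ones point left. Both kinds therefore cross the current wires \emph{from below to above}. A test needs to move flow downward, so the crossings cannot help it.

Some ingredients are borrowed. Our wires are a discrete version of Elekes's point--line configuration \cite{Elekes02}, and such configurations have been used for distance preservers \cite{CE06}. Storing a bit at the place where a path bends resembles the shortcuts of \cite{GPPR04,AD16}. We credit the other standard gadgets where they appear.

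\subsection{Outline}

Section~\ref{sec:defs} defines our problems, a simple kind of program, and the three assumptions. Section~\ref{sec:flow} defines an abstract data type called Ladder Tester and simulates it by a planar flow network. Section~\ref{sec:matching} converts the network into a matching instance, and concludes that a counterexample to Theorem~\ref{thm:main} or~\ref{thm:partial} gives a fast Ladder Tester. Sections~\ref{sec:sat} and~\ref{sec:omv} show that a fast Ladder Tester refutes all three conjectures.

\section{Definitions}\label{sec:defs}

We work on the word RAM and write $[n]=\{1,\dots,n\}$.

\begin{definition}[Dynamic planar problems]
A data structure is given a simple \defn{host graph} embedded in the plane, with $n$ vertices and edges in total, together with its initial state.
\begin{itemize}
\item In \defn{Perfect Matching}, the host is bipartite with maximum degree~$3$. An update inserts or deletes a host edge. A query asks whether the present edges contain a perfect matching.
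\item In \defn{Unit Flow}, the host has unit capacities and fixed terminals $s,t$ on a common face. An update inserts or deletes a host edge. A query asks for the value of a maximum $s$--$t$ flow.
\item \defn{Integer Flow} is the same as Unit Flow, except that capacities are polynomially bounded nonnegative integers and an update changes one capacity by $\pm 1$.
\end{itemize}
Each flow problem has a directed and an undirected version, and our bounds hold for both.
\end{definition}

Lower bounds in this model also apply when the host is not known in advance or the embedding may change. Amortized times $u(n)$ and $q(n)$ mean that preprocessing followed by $x$ updates and $y$ queries takes time $n^{O(1)}+O(x\,u(n)+y\,q(n))$.

A randomized data structure must answer each query of any fixed sequence correctly with probability at least $2/3$. Our reductions choose their operations without looking at earlier answers. So the majority of logarithmically many independent copies is correct on every query with high probability. We omit this logarithmic factor, which does not affect any conclusion.

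\subsection{Ladder Programs}

\begin{definition}[Ladder program]
A \defn{ladder program} of height $w$ and length $d$, where $1\le w\le d$, is a list of levels $\lambda_1,\dots,\lambda_d\in[w]$, one for each \defn{instruction}. Its \defn{run} on $z\in\{0,1\}^d$ is given by $q_0=w$ and
\[
q_k=\begin{cases} q_{k-1}-1 & \text{if } z_k=1 \text{ and } q_{k-1}=\lambda_k,\\ q_{k-1} & \text{otherwise.}\end{cases}
\]
The program \defn{accepts} if $q_d=0$, and \defn{rejects} otherwise.
\end{definition}

A \defn{formula} is a binary tree of AND and OR gates with literals at the leaves, and its size is its number of leaves. The next lemma is in the spirit of the simulation of formulas by planar mazes \cite{BLMS98}.

\begin{lemma}\label{lem:formula}
Given a formula $F$ of size $f$, we can construct in polynomial time a ladder program of length at most $f^2$, with each instruction labelled by a literal or the constant~$1$, that accepts the values of its labels exactly when $F$ is true.
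\end{lemma}

\begin{proof}
By induction, we build a program $P_F$ of height $w_F\le f$ whose run ends at level $0$ if $F$ is true and at level $1$ if $F$ is false. A literal is a single instruction at level~$1$. A \emph{slide} from $x$ to $y$ is a list of instructions labelled $1$ at levels $x,x-1,\dots,y+1$.
\begin{itemize}
\item For $G\wedge G'$, the height is $w_G+w_{G'}$. Take $P_G$ with all levels raised by $w_{G'}$, then $P_{G'}$, then a slide from $w_{G'}+1$ to $1$. If $G$ is true, the run enters $P_{G'}$ at level $w_{G'}$, and the slide has no effect. If $G$ is false, the run waits at level $w_{G'}+1$ and then slides to~$1$.
\item For $G\vee G'$, the height is $w_G+w_{G'}-1$. Take $P_G$ with all levels raised by $w_{G'}-1$, then a slide from $w_{G'}-1$ to $0$, then $P_{G'}$. If $G$ is true, the run slides to $0$. If $G$ is false, it enters $P_{G'}$ at level $w_{G'}$.
\end{itemize}
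If $G$ and $G'$ have sizes $g$ and $g'$, the length is at most $g^2+g'^2+g'\le(g+g')^2$. By induction, it is also at least the height.
\end{proof}

\subsection{Complexity Assumptions}\label{sec:assumptions}

All three conjectures refer to bounded-error randomized algorithms.

\begin{conjecture}\label{conj:sat}
For no $\eta>0$ can \defn{FormulaSAT} be solved in time $2^{(1-\eta)N}f^{O(1)}$: given a formula of size $f$ on $N$ variables, decide whether it is satisfiable.
\end{conjecture}

Assumptions of this kind were proposed in \cite{AHVW16} as safer replacements for SETH. This one holds if formulas of size $2^{o(N)}$ require time $2^{N-o(N)}$, which is the formula analog of the CircuitSAT conjecture used in \cite{CDHL22}. The announced refutations of SETH concern the much narrower class of $k$-CNF formulas.

\begin{conjecture}\label{conj:ov}
For no $\eta>0$ can \defn{Orthogonal Vectors} be solved in time $m^{2-\eta}D^{O(1)}$: given two lists $A,B$ of $m$ vectors in $\{0,1\}^D$, decide whether some $x\in A$ and $y\in B$ have $\sum_i x_iy_i=0$.
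\end{conjecture}

This is the moderate-dimension version \cite{GIKW17}. It makes no claim about dimension $O(\log m)$.

\begin{conjecture}\label{conj:omv}
For no $\eta>0$ can \defn{OMv} be solved in time $O(m^{3-\eta})$: given an $m\times m$ Boolean matrix $M$ and then $m$ vectors $v$ one at a time, output each Boolean product $Mv$ before receiving the next vector.
\end{conjecture}

This conjecture is due to Henzinger et al.~\cite{HKNS15}.

\section{Transforming Ladder Tests into Planar Flows}\label{sec:flow}

Fix an integer $S\ge2$ and a ladder program of height $w$ and length $d$, each of whose instructions is designated \defn{shared} or \defn{private}. Let $H=2S^2$. A \defn{test} is a triple $(j,\ell,h)\in[S]\times[S]\times[H]$, and $j$ is its \defn{class}. The abstract data type \defn{Ladder Tester} has the following operations:
\begin{itemize}
\item \op{initialize}$(a)$: store a bit $a(j,\ell,h,k)$ for each test $(j,\ell,h)$ and private instruction $k$. This is called once, before all other operations.
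\item \op{set}$(b)$: store a bit $b(\ell,h',k)$ for each $\ell\in[S]$, $h'\in[H+dS]$, and shared instruction $k$, replacing the previous values.
\item \op{query}$()$: for each $j\in[S]$, report whether all tests of class $j$ accept. Test $(j,\ell,h)$ runs the program on the bits
\[
z_k=\begin{cases} a(j,\ell,h,k) & \text{if $k$ is private,}\\ b(\ell,h+kj,k) & \text{if $k$ is shared.}\end{cases}
\]
\end{itemize}
A \defn{round} is a \op{set} followed by a \op{query}. Running every test takes $O(S^4d)$ time per round. In this section we simulate a round by only $O(S^3d^2)$ updates and $S$ queries on a planar network~$\Net$.

\subsection{The Network}

Let $W=w+1$. An integer height $y$ lies in \defn{band} $\lfloor y/W\rfloor$ and \defn{lane} $y\bmod W\in\{0,\dots,w\}$. Lanes will represent the levels of the program.

The network has \defn{columns} $x=0,1,\dots,X$, where $X=S(d+1)(S+2)$. The interval between consecutive columns is a \defn{step}. From left to right, the steps are divided into $S$ \defn{windows}. Each window consists of $d$ \defn{work stages} followed by one \defn{spacer stage}, and each stage has $S+2$ steps. Column $r$ of a stage is the column at the right end of its $r$th step. The leftmost column of a window is its \defn{entry column}.

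For a \defn{speed} $v\in[S+1]$ and a step number $r\in[S+2]$, define
\[
\delta(v,r)=\begin{cases}2 & \text{if } r<v,\\ 1 & \text{if } r\in\{v,v+1\},\\ 0 & \text{if } r>v+1.\end{cases}
\]
We use three properties, all immediate from the definition:
\begin{enumerate}
\item[(P1)] $\delta(v,r)$ is nondecreasing in $v$.
\item[(P2)] $\delta(v+1,v)=\delta(v,v)+1$ for $v\in[S]$.
\item[(P3)] The sum $\delta(v,1)+\dots+\delta(v,r)$ is odd only for $r=v$, where it equals $2v-1$. For $r=S+2$ it equals $2v$.
\end{enumerate}

Let $C=S(d+1)(S+1)$ and $Y=2W(H+C+1)$. We draw the following inside the box $[0,X]\times[-Y,Y]$, with $s$ and $t$ outside it.

\paragraph{Wires.} There is one \defn{wire} for each class $j\in[S]$, lane $i\in\{0,\dots,w\}$, and offset $\theta\in\{-C,\dots,H\}$. It starts at $(0,2\theta W+i)$ and is directed to the right. In step $r$ of each stage, it is a straight segment that rises by $W\delta(v,r)$. Its speed is $v=j$, except that $v=j+1$ in spacer stages if $i\ge1$.

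A wire is in lane $i$ at every column. By (P3), it is in an even band between stages, and it climbs at most $2C$ bands in total. Hence for each test $(j,\ell,h)$ and each lane, exactly one wire of class $j$ in that lane meets the entry column of window $\ell$ in band $2h$. These $W$ wires form the test's \defn{ladder}. They stay in a common band throughout the work stages of window $\ell$. In work stage $k$, this band is odd only at column $j$, where it is $2(h+kj)-1$. At the last column of that stage it is $2(h+kj)$.

\paragraph{Rungs.} A \defn{rung} for instruction $k$ is a vertical arc from lane $\lambda_k$ down to lane $\lambda_k-1$ of the same band. Work stage $k$ of window $\ell$ contains the following rungs:
\begin{itemize}
\item If $k$ is private: one in column $j$ and band $2(h+kj)-1$, whenever $a(j,\ell,h,k)=1$.
\item If $k$ is shared: one in the last column and band $2h'$, whenever $b(\ell,h',k)=1$.
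\end{itemize}
A ladder never meets a private rung of another class, because the ladder is in an even band at that column. Thus, within its own window, \emph{a test's ladder meets exactly one rung for each $k$ with $z_k=1$, in order of $k$, and no other rungs.}

\paragraph{Shafts.} In each entry column $x$, take the directed path $s,(x,Y),(x,Y-1),\dots,(x,-Y),t$. For every $h\in[H]$, remove the arcs with both ends in band $2h$. What remains is the window's \defn{shaft}.

\paragraph{Plugs.} Each wire has two \defn{plugs}: an arc from $s$ to its left end, and an arc from its right end to $t$. The wire is \defn{on} if both plugs are present and \defn{off} if both are absent. The wire itself is always present.

\medskip
The vertices of $\Net$ are $s$, $t$, the integer points of the box, and the points where two distinct wire segments cross. Each wire is divided into arcs at these vertices, and wires that share a segment give parallel arcs. Every arc has capacity~$1$. The source attaches only to the left and top of the box, and the sink only to the right and bottom. So $\Net$ is a plane multigraph with $s$ and $t$ on the outer face, even when all plugs and shared rungs are present.

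\begin{lemma}\label{lem:size}
The network $\Net$ has $K=O(S^3d^2)$ wires, $O(S^3d^2)$ possible shared rungs, and $O(S^4d^4)$ vertices. The terminals have degree $O(S^3d^2)$, and all other vertices have degree $O(S)$.
\end{lemma}

\begin{proof}
We have $K=SW(H+C+1)$, and at most $Sd(H+dS)$ shared rungs. Each terminal has degree at most $K+S$. Since $X=O(S^2d)$ and $Y=O(S^2d^2)$, there are $O(S^4d^3)$ integer points. Every segment rises by $0$, $W$, or $2W$. So at most three distinct segments start at each integer point, and each meets $O(W)$ others. Finally, each vertex lies on at most six segments, and each segment is used by at most one wire of each class.
\end{proof}

\subsection{Reading the Tests}

In \defn{configuration $j$}, the on wires are all wires of classes less than $j$, together with the lane-$0$ wires of class $j$. Let $K_j$ be their number. The arcs leaving $s$ limit the flow to $K_j+S$. A \defn{cut} is a vertex set containing $s$ but not $t$. It is \defn{upward closed} if, whenever it contains a point of a column, it contains all higher points of that column.

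\begin{lemma}\label{lem:accept}
If all tests of class $j$ accept, then configuration $j$ has a flow of value $K_j+S$.
\end{lemma}

\begin{proof}
Send one unit along each on wire. We find one augmenting path for each window $\ell$. The path goes down the shaft. When it reaches the top of a band $2h$ with $h\in[H]$, it is in lane $w$ of the ladder of test $(j,\ell,h)$. It then follows the run of that test, moving right along the current lane and taking the rung for instruction $k$ whenever $q_k<q_{k-1}$. Lanes $1,\dots,w$ of the ladder are off wires, so they carry no flow. The test accepts, so the path reaches lane~$0$. That wire is on, so the path can follow it backward to the entry column and continue down the shaft.

Ladders of class $j$ in one window use different wires and rungs, and different windows use different columns. So the $S$ augmenting paths share no arcs, and we can augment along all of them.
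\end{proof}

The next lemma shows that the crossings cannot help a test that rejects.

\begin{lemma}\label{lem:reject}
If some test of class $j$ rejects, then configuration $j$ has an upward closed cut of capacity at most $K_j+S-1$.
\end{lemma}

\begin{proof}
Let $(j,\ell,h)$ be the test, with run $w=q_0\ge\dots\ge q_d\ge1$. Let $y_0(x)$, for $0\le x\le X$, be the height of the lane-$0$ wire of its ladder. This wire has speed $j$ in every stage. Define a continuous function $q(x)$ that is linear in each step and changes only as follows:
\begin{itemize}
\item It starts at $0$ and \emph{rises} to $w$ in step $j$ of the spacer stage of window $\ell-1$. (If $\ell=1$, it starts at $w$.)
\item Whenever $q_k<q_{k-1}$, it \emph{drops} from $q_{k-1}$ to $q_k$ in step $\max\{j-1,1\}$ of work stage $k$ of window $\ell$.
\item It \emph{rises} from $q_d$ to $W$ in step $j$ of the spacer stage of window $\ell$.
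\end{itemize}
Each rise is by less than $W$, and each drop is by~$1$. Let $U$ consist of $s$ and all vertices $(x,y)$ with $y\ge y_0(x)+q(x)$. This cut is upward closed. We count the arcs that leave it. For a wire of height $y(x)$, write $e(x)=y(x)-y_0(x)-q(x)$, so that the wire is in $U$ exactly where $e(x)\ge0$.

\emph{Off wires.} An off wire has speed at least $j$, so $y-y_0$ is nondecreasing by (P1). In spacer stages it has speed at least $j+1$. So in a step where $q$ rises, $y-y_0$ increases by at least $W$, by (P1) and (P2). Hence $e$ is nondecreasing, and no arc of the wire leaves $U$.

\emph{On wires.} An on wire has speed at most $j$ in every stage. So $e$ is nonincreasing, except possibly in a step where $q$ drops. Consider such a step. If the wire has class less than $j$, then $j\ge2$ and this is step $j-1$ of a work stage. By (P1) and (P2), $y-y_0$ decreases by at least $W$, so $e$ still decreases. Otherwise the wire has class $j$ and lane $0$, so $y-y_0$ is a constant multiple of $2W$. Since $1\le q\le w$ throughout the step, $e$ keeps its sign. Thus an on wire never enters $U$. Together with its plugs it forms an $s$--$t$ path, so exactly one of these arcs leaves $U$. The on wires contribute $K_j$ in total.

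\emph{Rungs.} A rung for instruction $k$ in column $x$ leaves $U$ only if its top is at height $y_0(x)+q(x)$. As $y_0(x)$ is a multiple of $W$, this requires $q(x)\equiv\lambda_k\pmod W$. At the rungs of other windows, $q(x)\in\{0,W\}$, so this is impossible. At the rungs of window $\ell$, we have $1\le q(x)\le w$. So the rung would have to lie on the ladder of our test, with $q(x)=\lambda_k$. Such a rung exists only if $z_k=1$. It is in column $j$ or the last column of work stage $k$, and in both places $q(x)=q_k$. But $z_k=1$ implies $q_k\ne\lambda_k$, by the definition of a run. So no rung leaves $U$.

\emph{Shafts.} Since $U$ is upward closed, at most one arc of each shaft leaves it. In window $\ell$, that arc would go from lane $w$ to lane $w-1$ of band $2h$, and it has been removed. The shafts contribute at most $S-1$.
\end{proof}

\subsection{Removing Directions}

We now use the standard idea of shifting by a fixed flow (compare \cite{PR75}), arranged so that the graph stays planar. Form an undirected multigraph $\Net'$ by replacing each wire arc of $\Net$ with one edge, and every other present arc with two parallel edges. For each wire, on or off, also add two paths of new edges. One goes from $s$ to $(X,Y)$ and down column $X$ to the wire's right end. The other goes from the wire's left end down column $0$ to $(0,-Y)$ and then to $t$. These paths follow the sides of the box, so $\Net'$ is plane with $s$ and $t$ on the outer face. They add $O(KY)=O(S^5d^4)$ edges and no vertices.

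\begin{lemma}\label{lem:undirected}
In configuration $j$, the graph $\Net'$ with unit capacities has a flow of value $2(K_j+S)+K$ if and only if all tests of class $j$ accept.
\end{lemma}

\begin{proof}
Let $\varphi^*$ be the flow of value $K$ that, for each wire, sends one unit along its first new path, backward along the wire, and along its second new path.

If all tests accept, let $\varphi$ be the flow from Lemma~\ref{lem:accept}. Then $2\varphi+\varphi^*$ puts $\pm1$ on each wire edge, at most $2$ on each doubled edge, and $1$ on each new edge. So it is feasible, and it has the stated value.

Otherwise, take the cut $U$ from Lemma~\ref{lem:reject}. Let $\alpha^+$ and $\alpha^-$ count the wire arcs leaving and entering $U$. Let $\beta$ count the other arcs of $\Net$ leaving $U$, and let $\gamma$ count the new edges with exactly one end in $U$. Because $U$ is upward closed, only wire arcs can enter $U$, and $\varphi^*$ uses all $\gamma$ new edges in the outward direction. The net flow of $\varphi^*$ out of $U$ gives $K=\gamma+\alpha^--\alpha^+$. So the capacity of $U$ in $\Net'$ is
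\[
\alpha^++\alpha^-+2\beta+\gamma=2(\alpha^++\beta)+K<2(K_j+S)+K.\qedhere
\]
\end{proof}

\section{Transforming Planar Flows into Planar Matchings}\label{sec:matching}

The usual reduction from flow to matching replaces each vertex by a complete bipartite graph. We use a grid instead, as in the standard planar representation of a uniform matroid \cite{Postnikov06}.

\begin{lemma}\label{lem:gadget}
For $0\le r\le\Delta$, there is a plane bipartite graph of size $O(\Delta^2)$ and maximum degree at most~$3$, with $\Delta$ white \defn{ports} of degree at most~$1$ on its outer face, such that deleting a set $T$ of ports leaves a graph with a perfect matching if and only if $|T|=r$.
\end{lemma}

\begin{proof}
Take a grid with $r$ rows and $\Delta-r$ columns, with arcs directed right and down. Split each node into a black entrance and a white exit, joined by an edge. Each arc becomes an edge from an exit to an entrance. This is planar, because the incoming arcs are consecutive around each node. Each row gets a port, adjacent to the entrance of its leftmost node. Each column gets a black \emph{foot}, adjacent to the exit of its bottom node, and a port adjacent to the foot. If the grid is empty, omit the edges to it.

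There are $r$ more white vertices than black ones, so $|T|=r$ is necessary. Conversely, suppose $|T|=r$. Select the rows whose ports are not in $T$ and the columns whose ports are in $T$. There are equally many of each. Pair the $i$th lowest selected row with the $i$th leftmost selected column, and join them by the path that goes right along the row and then down the column. These paths are vertex-disjoint. Along each path, match the row's port to the first entrance, each exit to the next entrance, and the last exit to the foot. Match the two halves of every other node, and match every other foot to its port.
\end{proof}

\begin{lemma}\label{lem:matching}
There is a host graph for Perfect Matching of size $O(S^6d^4)$ such that inserting or deleting a plug or shared rung of $\Net$ corresponds to at most two edge updates. In configuration $j$, it has a perfect matching if and only if $\Net$ has a flow of value $K_j+S$.
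\end{lemma}

\begin{proof}
Start from $\Net$ with all plugs and shared rungs, and merge $s$ and $t$ across the outer face. Call an arc \emph{forbidden} if it is currently absent, and \emph{required} if it is present and incident to the merged vertex. By integrality, a flow of value $K_j+S$ exists if and only if some arc set $Z$ contains all required arcs, contains no forbidden arcs, and has equal in-degree and out-degree at every vertex.

Replace each vertex by the gadget of Lemma~\ref{lem:gadget}, where $\Delta$ is its degree and $r$ is its in-degree, both counting absent arcs. Assign the ports to the incident arcs in cyclic order. Replace each arc by a black vertex, with a \emph{tail edge} and a \emph{head edge} to its two ports. The result is simple, plane, and bipartite, with maximum degree at most~$3$. Delete the head edge of each required arc and the tail edge of each forbidden arc.

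A perfect matching uses exactly one of the two edges of each arc. Let $Z$ be the set of arcs whose tail edge is used. The number of ports of a vertex $v$ that are matched outside its gadget is then
\[
\operatorname{out}_Z(v)+\operatorname{in}(v)-\operatorname{in}_Z(v).
\]
By Lemma~\ref{lem:gadget}, the rest of the gadget can be matched exactly when this number is $\operatorname{in}(v)$, that is, when $\operatorname{out}_Z(v)=\operatorname{in}_Z(v)$. This proves the equivalence. By Lemma~\ref{lem:size}, the size is $O(S^4d^4\cdot S^2+(S^3d^2)^2)=O(S^6d^4)$.
\end{proof}

Call an implementation of Ladder Tester \defn{fast} if there are constants $0<\epsilon\le1$ and $c\ge4$ such that, for every $S$ and every program, \op{initialize} followed by $\rho$ rounds takes time
\[
O\big((Sd)^c+\rho\,S^{4-\epsilon}d^5\big).
\]

\begin{theorem}\label{thm:conversion}
If there is a data structure with the running times described in Theorem~\ref{thm:main} or Theorem~\ref{thm:partial}, then Ladder Tester has a fast implementation.
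\end{theorem}

\begin{proof}
We may assume $\epsilon<1/6$. First consider Theorem~\ref{thm:main}. For Perfect Matching, use the host from Lemma~\ref{lem:matching}. For Unit Flow, use $\Net$ or $\Net'$ with every edge subdivided once, which makes it simple. For Integer Flow, use $\Net$ or $\Net'$ with parallel edges merged and their capacities added. By Lemma~\ref{lem:size} and planarity, the host has size $n=O(S^\kappa d^4)$ in each case. The operations are implemented as follows:
\begin{itemize}
\item \op{initialize}$(a)$ builds the host, with all wires off, and preprocesses it.
\item \op{set}$(b)$ inserts and deletes shared rungs to agree with $b$.
\item \op{query}$()$ visits configurations $1,\dots,S$ in order, makes one query in each, and then turns all wires off.
\end{itemize}
Lemmas~\ref{lem:accept}, \ref{lem:reject}, \ref{lem:undirected}, and~\ref{lem:matching} show that the $j$th answer determines whether all tests of class $j$ accept. The set of on wires only grows with $j$, so each wire is switched at most twice per round. A round therefore makes $O(S^3d^2)$ updates and $S$ queries, at an amortized cost of
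\[
O\big(S^3d^2\,n^{1/\kappa-\epsilon}+S\,n^{3/\kappa-\epsilon}\big)=O(S^{4-\kappa\epsilon}d^3).
\]

For Theorem~\ref{thm:partial}, we simulate both kinds of update by one kind, using pendant paths much as in \cite{Dahlgaard16}. Only $O(S^3d^2)$ edges of the matching host are ever updated, each at most twice per round. Replace each such edge $uv$ by a path $u,p,p',v$, and attach a pendant path to each of $p$ and $p'$. We keep the two pendant paths at the same length, which is even when $uv$ should be present and odd when it should be absent. The graph remains plane and bipartite, with maximum degree~$3$.

An edge at a leaf belongs to some maximum matching, so we can match each pendant path greedily from its free end. For odd lengths, this uses up $p$ and $p'$, which amounts to deleting $uv$. For even lengths, it leaves the path $u,p,p',v$, which gives a maximum matching exactly one larger than the edge $uv$ would. So the maximum matching size of the new graph exceeds that of the simulated graph by a known amount, and we can tell whether the latter has a perfect matching.

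To update $uv$, lengthen both pendant paths by one edge if only insertions are allowed, and shorten both if only deletions are allowed. Unused path vertices are isolated. Reserving $2S^3+1$ edges per pendant path supports $S^3$ rounds and keeps $n=O(S^6d^4)$. These rounds take $O(n^{7/6-\epsilon})=O(S^{7-6\epsilon}d^5)$ time in total. We log all memory writes, and after every $S^3$ rounds we roll back to the preprocessed state, as in \cite{DIL07}, at no greater cost. The amortized time per round is $O(S^{4-6\epsilon}d^5)$.
\end{proof}

\section{Lower Bound from FormulaSAT and Orthogonal Vectors}\label{sec:sat}

Both problems are special cases of the Formula-Pair problem of Abboud and Bringmann \cite{AB18}, so we solve that problem first.

\begin{lemma}\label{lem:pair}
Suppose Ladder Tester has a fast implementation. Then for some $\eta>0$, the following takes time $m^{2-\eta}f^{O(1)}$: given a formula $F(x,y)$ of size $f$ and lists $A$ and $B$ of at most $m$ assignments to $x$ and $y$ respectively, decide whether some pair in $A\times B$ satisfies $F$.
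\end{lemma}

\begin{proof}
By De Morgan's laws, $\neg F$ has a formula of size $f$. Lemma~\ref{lem:formula} turns it into a ladder program of length $d\le f^2$. Designate the instructions labelled by literals of $y$ as shared, and all others as private.

Let $S=\max\{2,\lceil m^{1/(2c)}\rceil\}$. Divide $A$ into groups of $SH=2S^3$ assignments, and $B$ into groups of $S$ assignments, repeating elements to fill the last groups. Run the following operations:
\begin{itemize}
\item For each group $\{x_{j,h}: j\in[S],\,h\in[H]\}$ of $A$:
\begin{itemize}
\item Call \op{initialize}$(a)$ on a new tester, where $a(j,\ell,h,k)$ is the value of label $k$ under $x_{j,h}$.
\item For each group $\{y_\ell:\ell\in[S]\}$ of $B$, call \op{set}$(b)$ and \op{query}$()$, where $b(\ell,h',k)$ is the value of label $k$ under $y_\ell$, for every $h'$.
\end{itemize}
\end{itemize}
Test $(j,\ell,h)$ rejects exactly when $F(x_{j,h},y_\ell)$ is true. So a satisfying pair exists if and only if some \op{query} reports a rejection. The total time, including writing down $a$ and $b$, is
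\[
O\Big(\frac m{S^3}\Big((Sd)^c+\frac mS\,S^{4-\epsilon}d^5\Big)\Big)=O\big(m^{3/2}d^c+m^{2-\epsilon/(2c)}d^5\big).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:sat}
Assuming Conjecture~\ref{conj:sat} or Conjecture~\ref{conj:ov}, Ladder Tester has no fast implementation.
\end{theorem}

\begin{proof}
Suppose it has one. For FormulaSAT, split the variables into two halves and list all assignments to each half. Lemma~\ref{lem:pair} with $m=2^{\lceil N/2\rceil}$ gives time $2^{(1-\eta/2)N}f^{O(1)}$. For Orthogonal Vectors, apply Lemma~\ref{lem:pair} to the formula $\bigwedge_{i=1}^D(\neg x_i\vee\neg y_i)$ of size $2D$, which gives time $m^{2-\eta}D^{O(1)}$.
\end{proof}

\section{Lower Bound from Online Matrix--Vector Multiplication}\label{sec:omv}

In the previous section, the shared bits did not depend on $h'$. Here they do, and a program with two instructions suffices.

\begin{theorem}\label{thm:omv}
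Assuming Conjecture~\ref{conj:omv}, Ladder Tester has no fast implementation.
\end{theorem}

\begin{proof}
Take $w=1$, $d=2$, and $\lambda_1=\lambda_2=1$, with instruction $1$ shared and instruction $2$ private. This program rejects exactly when $z_1=z_2=0$.

One tester can multiply an $S\times S^3$ matrix $M$ by a vector in one round. Index the rows by $j\in[S]$ and the columns by $(\ell,p)\in[S]\times[S^2]$. Note that $p+S-j\in[H]$. Run the following operations, setting all unspecified bits to~$1$:
\begin{itemize}
\item Call \op{initialize}$(a)$, where $a(j,\ell,p+S-j,2)=\neg M_{j,(\ell,p)}$.
\item For each vector $v$, call \op{set}$(b)$ and \op{query}$()$, where $b(\ell,p+S,1)=\neg v_{(\ell,p)}$.
\end{itemize}
Test $(j,\ell,h)$ reads the shared bit $b(\ell,h+j,1)$. So it rejects exactly when $p=h+j-S$ lies in $[S^2]$ and $M_{j,(\ell,p)}=v_{(\ell,p)}=1$. Hence $(Mv)_j=0$ if and only if all tests of class $j$ accept.

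Now suppose there is a fast implementation. Given an $m\times m$ matrix, let $S=\max\{2,\lceil m^{1/(2c)}\rceil\}$. Pad the matrix with zeros, divide it into $O(m^2/S^4)$ blocks of shape $S\times S^3$, and initialize one tester per block. When a vector arrives, run one round on each tester and combine the results by OR. All $m$ products are computed online in time
\[
O\Big(\frac{m^2}{S^4}\big(S^c+m\,S^{4-\epsilon}\big)\Big)=O\big(m^{5/2}+m^{3-\epsilon/(2c)}\big),
\]
which contradicts Conjecture~\ref{conj:omv}.
\end{proof}

Theorems~\ref{thm:conversion}, \ref{thm:sat}, and~\ref{thm:omv} together prove Theorems~\ref{thm:main} and~\ref{thm:partial}.

\section{Conclusion}

Under any one of three conjectures, exact dynamic matching and flow need polynomial time per operation even in unweighted planar graphs. Although no gadget can remove a crossing, a few distant updates can make many crossings harmless for the duration of one query.

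The main remaining question is the right exponent. Our network has about $S^4$ vertices. We lose one factor of $S$ by writing its capacities in unary, and another by replacing its vertices with grids. A construction with less flow through each vertex would improve the bounds for both Unit Flow and Perfect Matching.

It would also be interesting to replace FormulaSAT by the weaker CircuitSAT assumption of Chung et al.~\cite{CDHL22}. A ladder program remembers only its current level, so our method has no evident way to reuse the value of a gate.

\end{document}
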